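# Sequential Matching Without Replacement: Bias and Root-$n$ Inference in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimator that pairs each of $n$ treated units, in turn, with the nearest of $m$ controls not yet taken. The two sample sizes may be proportional, and the Mahalanobis metric may be estimated. For any number $d$ of continuous covariates, the estimator is asymptotically normal once its bias is subtracted. The bias is of order $m^{-2/d}$, so the usual paired inference is valid when $n=o(m^{4/d})$, and an example shows that this condition cannot be weakened. With proportional samples it restricts $d$ to at most three. We then remove the restriction. Under smoothness conditions, a generalized jackknife that repeats the matching within subsamples is root-$n$ consistent in every dimension. It fits no outcome or propensity model, has the same asymptotic variance as the original estimator, and can be used with the ordinary matched-pair bootstrap.

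*Keywords:* Matching, treatment effects, generalized jackknife, bootstrap consistency.

**JEL:** C14, C21.

## 1 Introduction

Pair matching is one of the oldest methods of covariate adjustment in observational studies. In its simplest form (Rubin, 1973), the treated units are visited one at a time and each receives the nearest control that is still available. The treatment effect is estimated by the mean of the within-pair differences, and precision is assessed as in a paired experiment. This paper determines when that practice is justified in large samples and shows how to repair it when it is not.

The obstacle is bias. Abadie and Imbens (2012) and Abadie and Spiess (2022) obtain normal limits for matching without replacement by requiring the average distance within pairs to be of smaller order than $n^{-1/2}$. With $d$ continuous covariates, this calls for many more than $n^{d/2}$ controls. When the two samples are proportional, even consistency can fail unless propensity scores stay below one half (Sävje, 2022).

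Under that restriction on propensity scores, two positive results are available. Both concern *optimal* matching, which minimizes a total distance. Guo and Rothenhäusler (2023) justify the paired randomization test for $d=1$ and conjecture validity for $d\le3$. Jin (2026), in the work closest to ours, proves validity of paired inference for $d\leq3$ when the total *squared* distance is minimized, and gives counterexamples for $d\ge4$. Her proof requires the matching to be nearly optimal. For higher dimensions, both papers recommend supplementing matching with an outcome model, and Jin also suggests dimension reduction.

This leaves two questions. What is the large-sample distribution of the sequential estimator when the samples are proportional? And can pair matching by itself support root-$n$ inference with four or more covariates?

We answer both. The sequential estimator is asymptotically normal about its mean in every dimension, and the sharp condition for its bias to be negligible is that the number of controls grow faster than $n^{d/4}$. Moreover, the bias has an expansion in powers of $m^{-1/d}$, even when the treated population extends to the boundary of a rectangular support. A linear combination of matching estimators computed at several sample sizes therefore removes it. The weights placed on the outcomes depend on the covariates only, so the design remains blind to outcomes. To our knowledge, this is the first root-$n$ result for matching without replacement with proportional samples and $d\geq4$ that uses no regression adjustment or added balance constraints. We do not address the conjecture of Guo and Rothenhäusler for optimal matching.

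More is known about matching *with* replacement, where one match does not affect another. There the order of the bias is given by Abadie and Imbens (2006) and Viel, Truquet, and Yamane (2025). Root-$n$ rates in higher dimensions are obtained from series regression by Abadie and Imbens (2011) and from local polynomial fits by Holzmann and Meister (2024).

The generalized jackknife is due to Schucany, Gray, and Owen (1971). Related constructions include those of Sricharan, Wei, and Hero (2013), Dhaene and Jochmans (2015), and Demirkaya et al. (2024). Cattaneo and Jansson (2022) verify asymptotic linearity and bootstrap consistency of jackknifed kernel estimators through separate bias and noise conditions, and we use the same separation. Our main task is to establish these conditions when each match depends on the earlier ones.

Section 2 describes the model. Sections 3 and 4 treat the matching estimator and its jackknife version, and Section 5 treats the bootstrap. All proofs are in Section 6.

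## 2 Setup

We observe $n$ i.i.d. treated units $(X_i,Y_i)$ and, independently, $m=m_n$ i.i.d. controls $(Z_j,\tilde Y_j)$. The covariates $X_i,Z_j\in\mathbb R^d$ have densities $f_1$ and $f_0$. Let
$$\mu(z)=\mathbb E[\tilde Y\mid Z=z],\qquad \varepsilon_j=\tilde Y_j-\mu(Z_j),\qquad v(z)=\mathbb E[\varepsilon^2\mid Z=z].$$
The estimand is
$$\tau_0=\mathbb E[Y-\mu(X)],$$
which under unconfoundedness is the average effect on the treated. Limits are taken as $n\to\infty$ with $d$ fixed.

**Condition D.** (i) The densities $f_0$ and $f_1$ are bounded and the support $\mathcal X$ of $f_0$ is compact. For some $c>0$, $\mathbb P[|Z-x|\le u]\ge cu^d$ whenever $x\in\mathcal X$ and $0<u\le\operatorname{diam}\mathcal X$.
(ii) For some $\eta\in(0,1)$ and all large $n$, $nf_1\le(1-\eta)mf_0$ almost everywhere.

Part (i) allows, for example, a convex support on which $f_0$ is bounded away from zero. Part (ii) says that controls outnumber treated units locally, and it implies $n<m$. A single random sample from a population fits this framework after conditioning on the treatment indicators. In that case (ii) holds almost surely if the propensity score is bounded above by a constant less than $1/2$.

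**Condition O.** On $\mathcal X$, $\mu$ is Lipschitz and $v$ is continuous. Also, $\mathbb E[\varepsilon^4\mid Z]$ is bounded, $\mathbb E[Y^4]<\infty$, and
$$\sigma_0^2=\mathbb V[Y-\mu(X)]+\mathbb E[v(X)]>0.$$

Fix $\kappa\geq1$. Let $\mathcal W$ be the set of symmetric $d\times d$ matrices with eigenvalues in $[\kappa^{-1},\kappa]$, and write $\|x\|_W=(x'Wx)^{1/2}$. For $i=1,\dots,n$ in turn, sequential matching sets
$$J_i(W)=\operatorname*{argmin}_{j\notin\{J_1(W),\dots,J_{i-1}(W)\}}\|X_i-Z_j\|_W ,$$
with ties broken by label. Thus the treated units are visited in sampling order or, equivalently, in random order.

The matrix $\hat W$ used in practice may be any function of the covariates that lies in $\mathcal W$ with probability approaching one. The inverse sample covariance matrix qualifies for large enough $\kappa$. Writing $J_i=J_i(\hat W)$, the matching estimator is
$$\hat\tau_n=\frac1n\sum_{i=1}^nD_i,\qquad D_i=Y_i-\tilde Y_{J_i}.$$

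We ask whether an estimator $\tilde\tau_n$ has two properties. The first is
$$\sqrt n(\tilde\tau_n-\tau_0)\rightsquigarrow\mathcal N(0,\sigma_0^2).\tag{1}$$
Here $\sigma_0^2$ is the variance that exact one-to-one matching would deliver. In general it exceeds the semiparametric bound, because only $n$ controls are used.

The second property concerns the bootstrap that resamples pairs. Let $\bar D^*$ be the mean of $n$ independent draws from $D_1,\dots,D_n$, and let $\mathbb P^*$ denote probability given the data. We call the bootstrap consistent for $\tilde\tau_n$ if
$$\sup_{t\in\mathbb R}\Big|\mathbb P[\sqrt n(\tilde\tau_n-\tau_0)\le t]-\mathbb P^*[\sqrt n(\bar D^*-\hat\tau_n)\le t]\Big|=o_{\mathbb P}(1).\tag{2}$$

## 3 Matching Estimators: Asymptotic Normality

Define
$$U_i=Y_i-\mu(X_i)-\tau_0-\varepsilon_{J_i},\qquad B_n(W)=\frac1n\sum_{i=1}^n\{\mu(X_i)-\mu(Z_{J_i(W)})\},$$
and let $\beta_n(W)=\mathbb E[B_n(W)]$ be the bias when the metric is fixed at $W$. Then
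$$\hat\tau_n-\tau_0=\frac1n\sum_{i=1}^nU_i+\{B_n(\hat W)-\beta_n(\hat W)\}+\beta_n(\hat W).\tag{3}$$

The first term obeys a central limit theorem because no control is used twice. The second is more delicate, since changing one observation can alter a long sequence of matches. However, $B_n(W)$ depends only on the *set* of controls used, and that set changes by at most one exchange. This leads to the noise condition
$$\sup_{W\in\mathcal W}|B_n(W)-\beta_n(W)|=o_{\mathbb P}(n^{-1/2}).\tag{4}$$

**Theorem 1.** *Under Conditions D and O, for every $d$, property (4) holds and*
$$\sqrt n\{\hat\tau_n-\tau_0-\beta_n(\hat W)\}=\frac1{\sqrt n}\sum_{i=1}^nU_i+o_{\mathbb P}(1)\rightsquigarrow\mathcal N(0,\sigma_0^2).$$

Whether $\hat\tau_n$ satisfies (1) is therefore a question about $\beta_n$. Individual discrepancies are of order $m^{-1/d}$, but they largely cancel. The displacement from $x$ to the nearest available control is a linear transformation of the gradient of the squared distance to the available set. Integration by parts then replaces a distance by a squared distance. (Jin, 2026, also obtains cancellation through integration by parts, applied to the optimal value of the matching problem.) The argument needs the following condition.

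**Condition S.** The function $\mu$ extends to $\mathbb R^d$ with a bounded and Lipschitz gradient. The density $f_1$ has bounded variation: for some constant $C$, $|\int f_1\operatorname{div}F|\le C\sup|F|$ for every smooth vector field $F$ on $\mathbb R^d$.

Bounded variation permits $f_1$ to jump at the edge of its support. It holds, for instance, if $f_1$ is Lipschitz on a compact convex set and zero elsewhere. No smoothness of $f_0$ is needed.

**Theorem 2.** *(a) Under Conditions D, O, and S,*
$$\sup_{W\in\mathcal W}|\beta_n(W)|=O(m^{-2/d}).$$
*Hence $\hat\tau_n$ satisfies (1) if $n=o(m^{4/d})$, and in particular whenever $d\le3$.*

*(b) For every $d$ there are constants $\lambda,c>0$ and an example with the following properties. The function $\mu$ is linear, and $f_0,f_1$ are infinitely differentiable on a cube $\mathcal X$. Whenever $n\le\lambda m$, Conditions D, O, and S hold, and $\inf_{W\in\mathcal W}\beta_n(W)\ge cm^{-2/d}$ for large $n$. In this example, $\hat\tau_n$ satisfies (1) if and only if $n=o(m^{4/d})$.*

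## 4 Matching Estimators: The Generalized Jackknife

By Theorem 2(b), additional smoothness does not rescue $\hat\tau_n$ when $d\ge4$ and the samples are proportional. It does, however, make the bias a predictable function of the sample size.

**Condition H.** For some integer $s\ge2$ with $s>d/2$, one of the following holds.
(i) $\mathcal X$ is a product of intervals, on which $\mu$ is $C^s$ and $f_0,f_1$ are $C^{s-1}$.
(ii) The support of $f_1$ lies in the interior of $\mathcal X$, and on a neighborhood of that support $\mu$ is $C^s$ and $f_0,f_1$ are $C^{s-1}$.

For an integer $q\ge1$, split the treated units into $q$ consecutive blocks of size $\lfloor n/q\rfloor$ and the controls into $q$ consecutive blocks of size $\lfloor m/q\rfloor$, discarding any remainder. Match each treated block to the corresponding control block, always using the same matrix $\hat W$. Let $\hat\tau_n(q)$ be the average of the $q$ resulting estimators, so that $\hat\tau_n(1)=\hat\tau_n$. Let $\beta_n(W;q)$ be its bias when the metric is fixed at $W$.

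Splitting preserves the ratio of treated units to controls and changes only the spatial scale $h=(q/m)^{1/d}$. Lemma 3 below shows that
$$\beta_n(W;q)=\sum_{j=2}^{s-1}b_{j,n}(W)\,h^j+O\big((h^s+h^d)(\log m)^C\big),\tag{5}$$
where the coefficients do not depend on $q$.

The coefficients can be eliminated without being estimated. Choose integers $q_n\to\infty$ with $q_n\le n^{1/(d+2)}$, and let $\omega_1,\dots,\omega_{s-2}$ solve
$$\sum_{l=1}^{s-2}\omega_l\,(lq_n)^{j/d}=1,\qquad j=2,\dots,s-1.\tag{6}$$
The matrix $(l^{j/d})_{j,l}$ is a Vandermonde matrix times a nonsingular diagonal matrix, and it does not depend on $n$. The solution is therefore unique and satisfies $\omega_l=O(q_n^{-2/d})=o(1)$. Define
$$\hat\tau_n^{\mathtt{GJ}}=\frac{\hat\tau_n-\sum_{l=1}^{s-2}\omega_l\,\hat\tau_n(lq_n)}{1-\sum_{l=1}^{s-2}\omega_l}.$$
For $d\le3$ one may take $s=2$, and no correction is made. For $d\in\{4,5\}$ one may take $s=3$, which gives
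$$\hat\tau_n^{\mathtt{GJ}}=\frac{\hat\tau_n-q_n^{-2/d}\,\hat\tau_n(q_n)}{1-q_n^{-2/d}}.$$

Each $\hat\tau_n(lq_n)$ uses almost the whole sample, so its noise is of order $n^{-1/2}$, while its weight tends to zero. The correction thus has no first-order effect on the variance.

**Theorem 3.** *Under Conditions D, O, and H, for every $d$,*
$$\sqrt n(\hat\tau_n^{\mathtt{GJ}}-\tau_0)=\frac1{\sqrt n}\sum_{i=1}^nU_i+o_{\mathbb P}(1).$$
*In particular, $\hat\tau_n^{\mathtt{GJ}}$ satisfies (1).*

**Remark.** The example in Theorem 2(b) satisfies Condition H for every $s$, so the jackknife succeeds there in all dimensions in which $\hat\tau_n$ fails. The result is asymptotic. The weights $\omega_l$ vanish slowly when $d$ is large, and we make no claim about the sample size needed for an accurate approximation.

## 5 Matching Estimators: Bootstrap Consistency

The distribution of $\bar D^*-\hat\tau_n$ has mean zero, so resampling pairs cannot reproduce the matching bias. It does reproduce the noise, in every dimension. By Theorem 3, that noise is also the leading term of $\hat\tau_n^{\mathtt{GJ}}-\tau_0$. Inference for the jackknife estimator can therefore be based on the original $n$ pairs, with no rematching.

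The same reasoning applies to the paired variance estimator and to the randomization statistic,
$$\hat\sigma_n^2=\frac1n\sum_{i=1}^n(D_i-\hat\tau_n)^2,\qquad T_n^{\pm}=\frac1{\sqrt n}\sum_{i=1}^n\chi_iD_i,$$
where the $\chi_i$ are independent random signs. Write $\rightsquigarrow_{\mathbb P}$ for weak convergence given the data, in probability.

**Theorem 4.** *Under Conditions D and O,*
$$\hat\sigma_n^2\to_{\mathbb P}\sigma_0^2,\qquad \sqrt n(\bar D^*-\hat\tau_n)\rightsquigarrow_{\mathbb P}\mathcal N(0,\sigma_0^2),\qquad T_n^\pm\rightsquigarrow_{\mathbb P}\mathcal N(0,\sigma_0^2+\tau_0^2).$$
*Consequently, (2) is equivalent to (1). It holds for $\hat\tau_n$ under Condition S if $n=o(m^{4/d})$, and it holds for $\hat\tau_n^{\mathtt{GJ}}$ under Condition H for every $d$.*

In both cases, with $\tilde\tau_n$ denoting the relevant estimator, the interval $\tilde\tau_n\pm z_{1-\alpha/2}\hat\sigma_n/\sqrt n$ has limiting coverage $1-\alpha$. So does the interval that replaces the normal quantiles by bootstrap quantiles. The test that compares $\sqrt n|\tilde\tau_n|$ with the conditional $1-\alpha$ quantile of $|T_n^\pm|$ has limiting size $\alpha$ when $\tau_0=0$.

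## 6 Proofs

Throughout, $n$ is large and Conditions D and O hold. The positive constants $c$ and $C$ may change from line to line, but they do not depend on $n$, $m$, $q$, or $W\in\mathcal W$. After a modification on an event of vanishing probability, we may assume that $\hat W\in\mathcal W$ always.

### 6.1 Matching Distances and Imbalance

Let $\rho_W(x)$ be the $W$-distance from $x$ to the nearest control that is still unused after all $n$ steps, and put $\rho(x)=\sup_{W\in\mathcal W}\rho_W(x)$. An unused control is available at every step, so
$$\|X_i-Z_{J_i(W)}\|_W\le\rho_W(X_i).\tag{7}$$
The first lemma shows that the unused controls leave no large holes. For distance bounds on the line, see Akbarpour et al. (2021) and Balkanski, Faenza, and Périvier (2022).

**Lemma 1.** *For all $x\in\mathcal X$ and $u>0$,*
$$\mathbb P[\rho(x)>u]\le Ce^{-cmu^d},\qquad \mathbb P\Big[\sup_{y\in\mathcal X}\rho(y)>u\Big]\le Cme^{-cmu^d}.$$

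*Proof.* For $0<\delta\le\operatorname{diam}\mathcal X$, partition $\mathcal X$ into the Voronoi cells of a maximal $\delta$-separated subset. Each cell has Euclidean diameter at most $2\delta$ and contains $Z$ with probability $p\ge c\delta^d$.

Call a cell *regular* if it contains between $(1-\eta/4)mp$ and $(1+\eta/4)mp$ controls and at most $(1-\eta/2)mp$ treated units. By Condition D(ii) and Bernstein's inequality, a cell is irregular with probability at most $3e^{-cm\delta^d}$. In a regular cell, the number of treated units is at most $\theta$ times the number of controls, where
$$\theta=\frac{1-\eta/2}{1-\eta/4}<1.$$
Fix $\epsilon\in(0,1)$ with $\theta(1-\epsilon)^{-d}<1$, and let $k$ be an integer to be chosen below.

Suppose $\rho_W(x)>u$ for some $W$. Let $z$ maximize $\rho_W(y)-\epsilon\|y-x\|_W$ over $y\in\mathcal X$, and put $R=\rho_W(z)$. Then
$$R>u,\qquad\|z-x\|_W\le R/\epsilon,\qquad\rho_W(y)\le R+\epsilon\|y-z\|_W\quad(y\in\mathcal X).\tag{8}$$
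Choose $l\ge0$ with $2^lu<R\le2^{l+1}u$, and use the partition with $\delta=2^lu/(24\sqrt\kappa\,3^k)$. Define
$$t_j=\frac{R}{2\cdot3^j},\qquad u_0=\frac R2,\qquad u_{j+1}=\frac{u_j+2R}{1-\epsilon}.$$
The cells have $W$-diameter at most $t_k/6$, and $u_k\le(2k+1)(1-\epsilon)^{-k}R$. We claim that, for a suitable constant $k$, some cell within $W$-distance $R/\epsilon+u_k$ of $x$ is irregular.

Assume that all these cells are regular. Let $N_j$ count the controls $y$ with $\|y-z\|_W\le u_j$ and $\rho_W(y)\ge t_j$. Take $j<k$ and such a control $y$. Since $\rho_W(y)>0$, it is matched to some treated unit $x'$, and $\|x'-y\|_W\le\rho_W(x')$ by (7). The triangle inequality gives $\rho_W(y)\le2\rho_W(x')$. Together with (8), this yields
$$\rho_W(x')\ge t_j/2,\qquad\|x'-z\|_W\le\frac{u_j+R}{1-\epsilon}.$$
Hence every point of the cell containing $x'$ has $\rho_W\ge t_j/2-t_k/6\geq t_{j+1}$ and lies within $W$-distance $u_{j+1}$ of $z$. Different controls have different partners, so regularity gives
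$$N_j\le\theta N_{j+1}.$$

Every control within $W$-distance $R/2$ of $z$ is counted in $N_0$. Regularity and Condition D(i) therefore give $N_0\ge c_1mR^d$ and $N_k\le C_1m(u_k+R)^d$, with $c_1$ and $C_1$ independent of $k$. It follows that
$$c_1\le C_1(2k+2)^d\{\theta(1-\epsilon)^{-d}\}^k.$$
Choosing $k$ so large that this inequality fails proves the claim.

For each $l$, the cells in the claim lie within Euclidean distance $C2^lu$ of $x$. They thus belong to a collection of bounded size that does not depend on $W$ or the data. Hence
$$\mathbb P[\rho(x)>u]\le C\sum_{l\ge0}\exp(-cm2^{ld}u^d).$$
This gives the first bound when $mu^d\ge1$, and that bound is trivial otherwise. The second bound follows by applying the first on an $m^{-1/d}$-net of $\mathcal X$, because $\rho$ is $\sqrt\kappa$-Lipschitz. ∎

We also use matching with a *caliper* $r$, in which a treated unit stays unmatched if no available control lies within $W$-distance $r$. On the event $\{\sup_{\mathcal X}\rho\le r\}$, this coincides with the original algorithm for every $W$.

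The following exchange property is familiar from the analysis of greedy online matching (Gupta and Lewi, 2012).

> **(E)** Suppose a treated unit chooses from each of two sets of available controls, using the same strict ranking and the same caliper, if any. Then the size of the symmetric difference of the two sets does not increase.

To see this, suppose the two choices differ. The better-ranked choice is absent from the other set, so removing it reduces the symmetric difference by one. The other removal, if there is one, increases it by at most one. A step at which the rankings differ increases the symmetric difference by at most two.

**Lemma 2.**
$$\mathbb E\sup_{W\in\mathcal W}|B_n(W)-\beta_n(W)|\le C\{n^{-1/2}m^{-1/d}(\log m)^3+n^{-1}\}.$$

*Proof. Step 1: a fixed metric.* By Lemma 1, we can take $r=C(\log m/m)^{1/d}$ such that $\mathbb P[\sup_{\mathcal X}\rho>r]\le1/m$. Run the algorithm with caliper $r$, and let $A_i$ be the set of controls available before step $i$.

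For a set $A$ of controls, let $g(x,A)=\mu(x)-\mu(z)$ if a unit at $x$ would choose $z\in A$, and let $g(x,A)=0$ if it would stay unmatched. Then $|g|\le Cr$. With $G(A)=\int g(x,A)f_1(x)\,dx$, the caliper version $B_n^{\mathrm c}(W)$ of $B_n(W)$ satisfies
$$nB_n^{\mathrm c}(W)=\sum_{i=1}^n\{g(X_i,A_i)-G(A_i)\}+\sum_{i=1}^nG(A_i).$$
Because $X_i$ is independent of the controls and of $X_1,\dots,X_{i-1}$, the first sum is a martingale with increments bounded by $Cr$.

For the second sum, change one of the $n+m$ covariate vectors. By (E), each $A_i$ changes in at most two elements. The function $g(\cdot,A_i)$ then changes only within $W$-distance $r$ of those elements. Since $f_1$ is bounded, $G(A_i)$ changes by at most $Cr^{d+1}$. The second sum therefore has bounded differences $Cnr^{d+1}$, and
$$(n+m)(nr^{d+1})^2\le Cnr^2(\log m)^2.$$
The inequalities of Azuma–Hoeffding and McDiarmid now give, for all $t>0$,
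$$\mathbb P\big[|B_n^{\mathrm c}(W)-\mathbb EB_n^{\mathrm c}(W)|>t\,n^{-1/2}r\log m\big]\le4e^{-ct^2}.$$

Let $\mathcal W_m\subset\mathcal W$ be an $m^{-7}$-net in operator norm with at most $Cm^{7d^2}$ elements. Both $B_n$ and $B_n^{\mathrm c}$ are bounded, and they agree for all $W$ outside an event of probability at most $1/m$. A union bound shows that
$$\mathbb E\max_{W\in\mathcal W_m}|B_n(W)-\beta_n(W)|\le C\{n^{-1/2}r(\log m)^{3/2}+m^{-1}\}.\tag{9}$$

*Step 2: all metrics.* Call unit $i$ *ambiguous* for $W^\circ\in\mathcal W_m$ if, for some $j\ne j'$,
$$\big|\|X_i-Z_j\|_{W^\circ}^2-\|X_i-Z_{j'}\|_{W^\circ}^2\big|\le2(\operatorname{diam}\mathcal X)^2m^{-7}.$$
A unit that is not ambiguous ranks the controls in the same way under $W^\circ$ and under every $W$ within $m^{-7}$ of $W^\circ$.

With probability at least $1-C/m$, the controls are $m^{-3}$-separated. Condition on such a configuration. The difference of squared distances above is affine in $X_i$, with gradient of length at least $cm^{-3}$. Ambiguity thus confines $X_i$ to at most $m^2$ slabs of width $Cm^{-4}$, which has probability at most $Cm^{-2}$. By independence of the $X_i$, the probability that at least $7d^2+1$ units are ambiguous for $W^\circ$ is at most $(C/m)^{7d^2+1}$.

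Hence, with probability at least $1-C/m$, no $W^\circ\in\mathcal W_m$ has more than $7d^2$ ambiguous units. On this event, (E) shows that the sets of controls used under $W$ and under its nearest $W^\circ$ differ in at most $14d^2$ elements. Therefore
$$\mathbb E\sup_{W\in\mathcal W}|B_n(W)-B_n(W^\circ)|\le C/n,$$
and so $\sup_W|\beta_n(W)-\beta_n(W^\circ)|\le C/n$ as well. Combining these bounds with (9) completes the proof. ∎

### 6.2 Proof of Theorem 1

Lemma 2 gives (4). In view of (3), it remains to find the limit of $n^{-1/2}\sum_iU_i$.

Put $\zeta_i=Y_i-\mu(X_i)-\tau_0$, so that $U_i=\zeta_i-\varepsilon_{J_i}$. Let $\mathcal G$ be generated by the treated sample and the control covariates. Given $\mathcal G$, the indices $J_i$ are fixed and distinct. The $\varepsilon_{J_i}$ are then independent, with mean zero, variances $v(Z_{J_i})$, and bounded fourth moments.

By Lemma 1 and (7),
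$$\max_{i\le n}|X_i-Z_{J_i}|\to_{\mathbb P}0.\tag{10}$$
Since $v$ is uniformly continuous, $n^{-1}\sum_iv(Z_{J_i})\to_{\mathbb P}\mathbb E[v(X)]$. By Lyapunov's theorem, the conditional characteristic function of $n^{-1/2}\sum_i\varepsilon_{J_i}$ converges in probability to that of $\mathcal N(0,\mathbb E[v(X)])$.

The sum $n^{-1/2}\sum_i\zeta_i$ is $\mathcal G$-measurable and converges in law to $\mathcal N(0,\mathbb V[\zeta_1])$. Conditioning on $\mathcal G$ in the characteristic function of $n^{-1/2}\sum_iU_i$ gives the limit $\mathcal N(0,\sigma_0^2)$. ∎

### 6.3 Proof of Theorem 2

*Part (a).* Fix $W$ and use the algorithm without a caliper. Let $\pi_i(x)$ be the nearest control to $x$ among those available before step $i$, and put
$$\Psi_i(x)=\|x-\pi_i(x)\|_W^2,\qquad\psi_i(x)=\mathbb E[\Psi_i(x)].$$
The function $\Psi_i$ is a minimum of finitely many quadratics. It is Lipschitz on bounded sets, with nonrandom constants, and $\nabla\Psi_i(x)=2W\{x-\pi_i(x)\}$ almost everywhere. Thus $\psi_i$ is locally Lipschitz, and $\nabla\psi_i(x)=2W\,\mathbb E[x-\pi_i(x)]$ almost everywhere. Since $\Psi_i\le\rho^2$, Lemma 1 gives
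$$\sup_{\mathcal X}\psi_i\le C_2m^{-2/d},\qquad\sup_{x\in\mathcal X}\mathbb E[\Psi_i(x)^2]\le Cm^{-4/d}.\tag{11}$$

Let $\xi=W^{-1}\nabla\mu$. Using the independence of $X_i$ and $\pi_i(\cdot)$, a Taylor expansion of $\mu$, and (11),
$$\beta_n(W)=\frac1n\sum_{i=1}^n\int f_1(x)\,\mathbb E[\mu(x)-\mu(\pi_i(x))]\,dx=\frac1{2n}\sum_{i=1}^n\int f_1\,\xi'\nabla\psi_i+O(m^{-2/d}).\tag{12}$$

The function $\bar\psi_i=\min(\psi_i,2C_2m^{-2/d})$ is bounded and Lipschitz, and it equals $\psi_i$ near $\mathcal X$. By mollification, the inequality in Condition S extends to bounded Lipschitz vector fields. Hence
$$\Big|\int f_1\,\xi'\nabla\psi_i\Big|=\Big|\int f_1\operatorname{div}(\bar\psi_i\xi)-\int f_1\bar\psi_i\operatorname{div}\xi\Big|\le Cm^{-2/d}.$$
This proves the bias bound. Property (1) then follows from Theorem 1. When $d\le3$, the condition $n=o(m^{4/d})$ is automatic because $n<m$.

*Part (b).* Let $\mathcal X=[-2,2]^d$, and let $f_0(x)$ be proportional to $e^{-x_1}$ on $\mathcal X$. Let $f_1$ be a smooth density supported in $[-1,1]^d$. Take $\mu(x)=x_1$, and let the outcomes in both groups equal $\mu$ plus independent standard normal errors. Conditions O and S hold, and Condition D holds with $\eta=1/2$ once $n/m$ is below a constant.

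As $\mu$ is linear, (12) has no remainder. With $e_1$ the first coordinate vector, integration by parts gives
$$\beta_n(W)=-\frac1{2n}\sum_{i=1}^n\int\psi_i\,(W^{-1}e_1)'\nabla f_1.\tag{13}$$

First consider $\psi_1$. We have $\mathbb P[\Psi_1(x)>u^2]=(1-\mathbb P[\|Z-x\|_W\le u])^m$, and (11) supplies uniform integrability. It follows that
$$m^{2/d}\psi_1(x)\to c_d(\det W)^{1/d}f_0(x)^{-2/d}$$
uniformly over $x\in[-1,1]^d$ and $W\in\mathcal W$, where $c_d>0$ depends only on $d$. Since $\nabla f_0^{-2/d}=(2/d)f_0^{-2/d}e_1$, another integration by parts yields
$$-\frac{m^{2/d}}2\int\psi_1\,(W^{-1}e_1)'\nabla f_1\to\frac{c_d}d(\det W)^{1/d}(W^{-1})_{11}\int f_1f_0^{-2/d}.\tag{14}$$
The limit is bounded away from zero on $\mathcal W$.

Next compare $\psi_i$ with $\psi_1$. Let $V_1,\dots,V_m$ be the $W$-Voronoi cells of the controls within $\mathcal X$. If $x$ and $y$ lie in the same cell, then $\max\{\rho(x),\rho(y)\}\ge\|x-y\|_W/2$. By Lemma 1,
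$$\mathbb E\sum_{j=1}^m\operatorname{vol}(V_j)^2\le C\int_{\mathcal X}\int_{\mathcal X}e^{-cm|x-y|^d}\,dx\,dy\le C/m.$$
On $\mathcal X$, the functions $\Psi_i$ and $\Psi_1$ differ only on the cells of used controls, of which there are at most $n$. By the Cauchy–Schwarz inequality, these cells have expected total volume at most $C(n/m)^{1/2}$. Applying that inequality again, together with (11),
$$0\le\int_{\mathcal X}(\psi_i-\psi_1)\le Cm^{-2/d}(n/m)^{1/4}.$$

Combining this bound with (13) and (14) gives $\inf_W\beta_n(W)\ge cm^{-2/d}$ when $n\le\lambda m$ and $\lambda$ is small. If $n\neq o(m^{4/d})$, then $\sqrt n\beta_n(\hat W)$ exceeds a positive constant along a subsequence, and Theorem 1 rules out (1). ∎

### 6.4 Proof of Theorem 3

For $q\le sq_n$, the block sizes $\lfloor n/q\rfloor$ and $\lfloor m/q\rfloor$ diverge and satisfy Condition D(ii) with $\eta/2$ in place of $\eta$. Lemmas 1 and 2 therefore apply within each block.

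**Lemma 3.** *Under Condition H, there are numbers $b_{j,n}(W)$, not depending on $q$, such that (5) holds uniformly over $W\in\mathcal W$ and $1\le q\le sq_n$.*

*Proof. Step 1: localization.* Consider one block, and let $h=(q/m)^{1/d}$. By Lemma 1 there is $\ell_0=C(\log m)^{1/d}$, the same for all $q$, such that the caliper $r=\ell_0h$ changes the matching with probability at most $1/m$.

Give the treated units independent uniform arrival times in $[0,1]$ and process them in order of arrival. This does not change the law of the imbalance. By exchangeability,
$$\beta_n(W;q)=\mathbb E[g_1]+O(1/m),$$
where $g_1$ is $\mu(X_1)$ minus the value of $\mu$ at the match of unit 1 under the caliper algorithm, and $g_1=0$ if unit 1 is unmatched.

We bound the range of dependence as in random sequential packing (Penrose and Yukich, 2002). A *chain of length $L$* is a sequence of $L+1$ treated units that starts with unit 1, has decreasing arrival times, and has consecutive $W$-distances at most $2r$.

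The expected number of treated units in any $W$-ball of radius $2r$ is at most $C_3\log m$, for some $C_3\geq1$. The expected number of chains of length $L$ is therefore at most $(C_3\log m)^L/L!$. This is at most $1/m$ for $L=\lceil e^2C_3\log m\rceil$.

Suppose there is no chain of length $L$, and let $\mathcal C$ consist of unit 1 and all units on chains. These units and their caliper balls lie within Euclidean distance $\ell h$ of $X_1$, where
$$\ell=2\sqrt\kappa\,L\ell_0.$$
Delete all observations farther than $\ell h$ from $X_1$ and run the caliper algorithm again. In either run, an earlier unit that takes a control from the caliper ball of a member of $\mathcal C$ is itself in $\mathcal C$. By induction on arrival time, all members of $\mathcal C$ make the same choices in the two runs. Thus the deletion changes $g_1$ with probability at most $1/m$.

*Step 2: Poisson approximation.* Condition on $X_1=x$, and rescale a location $y$ to $u=(y-x)/h$. We use two standard facts.

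- If each of $N$ i.i.d. points falls in a set with probability $p$, then the points in that set are within total variation distance $Np^2$ of a Poisson process with the same mean measure (Le Cam's inequality).
- The total variation distance between two Poisson processes is at most the $L^1$ distance between their intensities.

In both groups $p\le C(\ell h)^d$ and $Np\le C\ell^d$, and $N$ differs from $m/q$ or $n/q$ by at most two. Hence, with a total variation error of at most $C\ell^{2d}h^d$, the retained observations other than unit 1 may be replaced by independent Poisson processes on $\{|u|\le\ell\}$. Their intensities are
$$f_0(x+hu)\,du\quad\text{(controls)},\qquad\frac nmf_1(x+hu)\,du\,dt\quad\text{(treated units, with times }t\in[0,1]).\tag{15}$$

Add a treated unit at the origin with an independent uniform arrival time, and run the algorithm with caliper $\ell_0$. Let $\Delta$ be the location of its match, with $\Delta=0$ if it has none. As a function of the rescaled configuration, $\Delta$ does not involve $x$ or $h$. Writing $\mathbb E_{x,h}$ for expectation under (15), we obtain
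$$\beta_n(W;q)=-hH(h)+O(\ell^{2d}h^d),\tag{16}$$
where
$$H(h)=\int f_1(x)\,\mathbb E_{x,h}\Big[\int_0^1\nabla\mu(x+ah\Delta)'\Delta\,da\Big]dx.$$
The function $H$ depends on $n$, $m$, and $W$, but not on $q$.

*Step 3: smoothness of $H$.* We show that $H$ extends to a $C^{s-1}$ function on $[0,c/\ell]$, with derivatives bounded by $C\ell^C$ and with $H(0)=0$.

Consider Condition H(i). After a change of units, which affects only $\kappa$, we may take $\mathcal X=[0,1]^d$. The intensities (15) jump where $x+hu$ leaves the cube. To handle this, let $0<h\le1/(2\ell)$ and divide the range of each coordinate into three parts, parametrized as follows.

| Coordinate | Range of $w_k$ | For $\lvert u\rvert\le\ell$, $x_k+hu_k\in[0,1]$ holds |
|---|---|---|
| $x_k=hw_k$ | $[0,\ell]$ | if and only if $u_k\ge-w_k$ |
| $x_k=\ell h+(1-2\ell h)w_k$ | $[0,1]$ | always |
| $x_k=1-hw_k$ | $[0,\ell]$ | if and only if $u_k\le w_k$ |

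This writes $H$ as a sum of $3^d$ integrals over $w$, on domains that do not depend on $h$. In each of them, $x=x(w,h)$ is affine in $h$ with $|\partial_hx|\le C\ell$. The Jacobian is $h^\nu(1-2\ell h)^{d-\nu}$, where $\nu$ is the number of coordinates of the first or third type.

By the last column of the table, the Poisson processes live on a region that depends on $w$ but not on $h$. On this region the intensities are $C^{s-1}$ functions of $h\in[0,1/(2\ell)]$. So are $f_1(x(w,h))$ and, for each configuration, the quantity in brackets in the definition of $H$. All their derivatives up to order $s-1$ are bounded by $C\ell^s$.

We now use a differentiation formula for Poisson processes (see, e.g., Last, 2014). Let $\Pi_h$ be a Poisson process on a fixed region of finite volume with intensity $\lambda_h$, and let $F_h$ be a functional of the configuration. Suppose $\lambda_h$ and $F_h$ are bounded and have bounded continuous derivatives in $h$. Termwise differentiation of
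$$\mathbb EF_h(\Pi_h)=e^{-\int\lambda_h}\sum_{k\ge0}\frac1{k!}\int F_h(\{z_1,\dots,z_k\})\prod_{i=1}^k\lambda_h(z_i)\,dz_1\cdots dz_k$$
gives
$$\frac d{dh}\mathbb EF_h(\Pi_h)=\mathbb E\Big[(\partial_hF_h)(\Pi_h)+\int\{F_h(\Pi_h\cup\{z\})-F_h(\Pi_h)\}\,\partial_h\lambda_h(z)\,dz\Big].$$
No regularity in the locations of the points is needed. The right side is the expectation of another functional of the same type, with one fewer derivative in $h$, so the formula can be iterated.

Apply it $s-1$ times to the two processes in (15), regarded as one marked process on a region of volume at most $C\ell^d$. Each application multiplies the bounds by at most $C\ell^{s+d}$. Integrating over $w$ gives the asserted smoothness and derivative bounds.

At $h=0$, the integrals with $\nu\ge1$ vanish because their Jacobians do. In the remaining integral, the intensities are constant on the full ball $\{|u|\le\ell\}$. Ties have probability zero, so the reflection $u\mapsto-u$ shows that $\Delta$ has mean zero. Thus $H(0)=0$.

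Under Condition H(ii), the argument is the same with the single parametrization $x=w$, where $w$ ranges over the support of $f_1$. For $h\le c/\ell$, all points $x+hu$ stay in a compact neighborhood on which the functions are smooth.

Finally, $(sq_n/m)^{1/d}\le c/\ell$ for large $n$, and Taylor's theorem gives
$$H(h)=\sum_{j=1}^{s-2}\frac{H^{(j)}(0)}{j!}h^j+O(\ell^Ch^{s-1}).$$
Since $\ell\le C(\log m)^2$, substituting in (16) proves (5). ∎

We can now prove the theorem. For $q\le sq_n$, we have $h^d\le sm^{-(d+1)/(d+2)}$. Because $s\ge(d+1)/2$ and $(d+1)^2>d(d+2)$, both $h^s$ and $h^d$ are $O(m^{-1/2-c})$. The remainder in (5) is therefore $o(n^{-1/2})$. By (6), the polynomial terms cancel, and
$$\sup_{W\in\mathcal W}\Big|\beta_n(W;1)-\sum_{l=1}^{s-2}\omega_l\,\beta_n(W;lq_n)\Big|=o(n^{-1/2}).\tag{17}$$

Next, apply (3) within each block and average over blocks. The averaged first term, say $\bar U(q)$, involves at least $n/2$ treated units and as many distinct controls. Conditioning on $\mathcal G$ gives $\mathbb E[\bar U(q)^2]\le C/n$. By Lemma 2, the averaged second term has expected absolute value at most
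$$C\{(q/n)^{1/2}h(\log m)^3+q/n\}=o(n^{-1/2}),$$
where we used $q^{1/2}h\le Cm^{-1/(2d)}$ and $q\le sn^{1/3}$. Thus
$$\hat\tau_n(q)-\tau_0=\bar U(q)+\beta_n(\hat W;q)+o_{\mathbb P}(n^{-1/2})$$
for $q\in\{1,q_n,\dots,(s-2)q_n\}$. Combining this with (17) and $\omega_l=o(1)$,
$$\Big(1-\sum_l\omega_l\Big)(\hat\tau_n^{\mathtt{GJ}}-\tau_0)=\bar U(1)-\sum_l\omega_l\bar U(lq_n)+o_{\mathbb P}(n^{-1/2})=\frac1n\sum_{i=1}^nU_i+o_{\mathbb P}(n^{-1/2}).$$
The factor on the left tends to one, and Theorem 1 supplies the limiting distribution. ∎

### 6.5 Proof of Theorem 4

By (10) and the Lipschitz property of $\mu$,
$$\max_{i\le n}|D_i-\tau_0-U_i|=o_{\mathbb P}(1).$$
Given $\mathcal G$, the averages $n^{-1}\sum_i\zeta_i\varepsilon_{J_i}$ and $n^{-1}\sum_i\{\varepsilon_{J_i}^2-v(Z_{J_i})\}$ have mean zero and variance $O_{\mathbb P}(1/n)$. Hence $n^{-1}\sum_iU_i^2\to_{\mathbb P}\sigma_0^2$. Also, $n^{-1}\sum_iU_i\to_{\mathbb P}0$ and $\mathbb E[U_i^4]\le C$. It follows that
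$$\hat\sigma_n^2\to_{\mathbb P}\sigma_0^2,\qquad\frac1n\sum_{i=1}^nD_i^2\to_{\mathbb P}\sigma_0^2+\tau_0^2,\qquad\frac1n\sum_{i=1}^n|D_i|^3=O_{\mathbb P}(1).$$

The Berry–Esseen inequality, applied conditionally on the data, gives the two conditional limits. Since the normal distribution function is continuous, (2) is equivalent to (1). The remaining statements follow from Theorems 2(a) and 3. ∎
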